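\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\Ex}{\mathbb E}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\named}[2]{\par\medskip\noindent{\bf #1.} {\em #2}\par\medskip}

\begin{document}

\title{Disjoint cross-intersecting families and unions of intersecting families near $n=2k$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f(n,k)$ be the largest common size of two disjoint, cross-intersecting families of $k$-subsets of an $n$-set. Frankl and Kupavskii determined it for $n$ above roughly $k^2\log_2e$. Huang asked for its value for every $n$, singling out $n=2k+1$. Put $d=n-2k$. We prove that $f(n,k)/\binom nk$ equals $\frac12-\Theta(d/\sqrt n)$ for $0<d\le10\sqrt n$ and $\frac{3-\sqrt5}2-\Theta(\frac dn\log\frac{2n}d)$ for $d\ge10\sqrt n$. The main tool is a Harris--Kleitman inequality for a single layer of the cube. It also gives the order of magnitude of the treewidth of every Kneser graph, and the exact answer to Erd\H os's problem on the largest union of $r$ intersecting families for $n\ge2k+C_r\sqrt k$. This range is optimal up to the value of $C_r$ and improves on the range $n\ge2k+C_rk^{2/3}$ of Ellis and Lifshitz.
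\end{abstract}

\section{Introduction}
\label{sec:1}

We write $2^{[n]}$ for the collection of all subsets of $[n]=\{1,\dots,n\}$ and $\binom{[n]}k$ for the collection of its $k$-subsets. The {\em density} of a family $\F\subset\binom{[n]}k$ is $|\F|/\binom nk$. Two families are {\em cross-intersecting} if every member of one meets every member of the other. A family is {\em intersecting} if any two of its members meet. Throughout the paper
\[
n>2k>0,\qquad d=n-2k,\qquad \rho=\frac{3-\sqrt5}2=0.3819\dots
\]
We start from two classical results.

\named{Erd\H os--Ko--Rado Theorem (\cite{EKR})}{An intersecting family in $\binom{[n]}k$ has density at most $k/n$.}

\named{Pyber Theorem (\cite{Py})}{The densities of two cross-intersecting families in $\binom{[n]}k$ have product at most $(k/n)^2$.}

Both bounds are attained by the {\em full star}, the family of all $k$-sets through a fixed point. In $2^{[n]}$ one can say more, because increasing families are positively correlated. This is the Harris--Kleitman inequality \cite{Ha,Kl}, and the next two results are among its consequences.

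\named{Kleitman Theorem (\cite{Kl})}{A union of $r$ intersecting families in $2^{[n]}$ has at most $(1-2^{-r})2^n$ members.}

\named{Daykin--Frankl Theorem (\cite{DF}, see also \cite{FK})}{If $\A,\B\subset2^{[n]}$ are disjoint and cross-intersecting then $\min\{|\A|,|\B|\}<\rho2^n$. The constant $\rho$ cannot be lowered.}

Positive correlation fails badly on a single layer $\binom{[n]}k$. We shall measure the failure, and deduce that both theorems have $k$-uniform counterparts as soon as $d$ exceeds a constant multiple of $\sqrt n$.

Let $f(n,k)$ be the maximum of $\min\{|\A|,|\B|\}$ over disjoint, cross-intersecting $\A,\B\subset\binom{[n]}k$. Kupavskii \cite{K17} asked whether it is always best to cut a full star in half. Huang \cite{H} showed that this is so for $n\ge2k^2$, but not in general. Frankl and Kupavskii \cite{FK} located the threshold at $n=k^2\log_2e+O(k)$. For arbitrary $n$, Huang proved that
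\begin{equation}\label{eq:huang}
f(n,k)\le\frac12\binom{n-1}{k-1}\frac{n-2}{n-k-1}.
\end{equation}
This is asymptotically tight when $n/k\to\infty$. When $n/k\to2$ it gives only $f(n,k)\le(\frac12-o(1))\binom nk$. Huang remarked that \eqref{eq:huang} does not seem to be sharp even for $n=2k+1$, and asked for the value of $f(n,k)$ for every $n$.

Our first theorem describes $f(n,k)$ at this end of the range, including the order of the second term. Here $\Theta(x)$ is a quantity between $cx$ and $Cx$, where $c$ and $C$ are positive absolute constants.

\begin{theorem}\label{th:f}
\begin{itemize}
\item[{\rm(i)}] If $d\le10\sqrt n$ then
\[
f(n,k)=\left(\frac12-\Theta\Big(\frac d{\sqrt n}\Big)\right)\binom nk.
\]
\item[{\rm(ii)}] If $d\ge10\sqrt n$ then
\[
f(n,k)=\left(\frac{3-\sqrt5}2-\Theta\Big(\frac dn\log\frac{2n}d\Big)\right)\binom nk.
\]
\end{itemize}
\end{theorem}

Thus the optimal density falls from $\frac12$ to $\rho$ within a window of width $O(\sqrt n)$, and then stays at $\rho-o(1)$ as long as $d=o(n)$. For $n=2k+1$ it is $\frac12-\Theta(n^{-1/2})$, whereas \eqref{eq:huang} gives $\frac12-\frac1n$. When $d/\sqrt n\to\infty$, the upper bound $\rho+o(1)$ alone follows easily from the Harris--Kleitman inequality. The position of the transition and the two error terms need more. We do not determine the leading constant when $d/\sqrt n$ tends to a small positive limit, or when $n/k$ tends to a constant greater than $2$.

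The upper bounds rest on inequalities for families of unequal size.

\begin{theorem}\label{th:iso}
Let $\A,\B\subset\binom{[n]}k$ be disjoint and cross-intersecting, with densities $\alpha\le\beta$.
\begin{itemize}
\item[{\rm(i)}] We have $1-\alpha-\beta\ge\dfrac d{d+\sqrt{n-k}}\,\alpha\beta$.
\item[{\rm(ii)}] If $d\ge10\sqrt n$ then $\beta\le(1-\alpha)^2$.
\end{itemize}
\end{theorem}

For $d=o(n)$ part (ii) is asymptotically sharp for every $\alpha\le\rho$, see Proposition~\ref{pr:ex}.

The uniform counterpart of the Kleitman Theorem is a problem raised by Erd\H os in 1973 (see \cite{EL}): how large can a union of $r$ intersecting families in $\binom{[n]}k$ be? The natural candidate is a union of $r$ full stars. Frankl and F\"uredi \cite{FF} proved that it is optimal for $r=2$ and $k<\rho n$. They also observed that it is not optimal when $d$ is a small multiple of $\sqrt k$. Indeed, split $[n]$ into two nearly equal parts, and for each part take the $k$-sets containing more than half of it. These two intersecting families miss only an $O(d/\sqrt k)$ proportion of all $k$-sets. The best positive result that we know of is the following.

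\named{Ellis--Lifshitz Theorem (\cite{EL})}{For every $r\ge2$ there is $C'_r$ such that for $n\ge2k+C'_rk^{2/3}$ a union of $r$ intersecting families in $\binom{[n]}k$ has at most $\binom nk-\binom{n-r}k$ members. Equality holds only for a union of $r$ full stars.}

We close the gap between the exponents $2/3$ and $1/2$.

\begin{theorem}\label{th:union}
For every $r\ge2$ there is $C_r$ with the following property. If $n\ge2k+C_r\sqrt k$ and $\F_1,\dots,\F_r\subset\binom{[n]}k$ are intersecting, then
\[
|\F_1\cup\dots\cup\F_r|\le\binom nk-\binom{n-r}k.
\]
Equality holds only if the union consists of all $k$-sets meeting a fixed $r$-set.
\end{theorem}

Finally, consider the {\em Kneser graph} $K(n,k)$, in which two $k$-sets are adjacent if they are disjoint. Disjoint cross-intersecting families are the two sides of a vertex separator in this graph. Harvey and Wood \cite{HW} used this to show that its treewidth is $\binom{n-1}k-1$ for $k\ge3$ and $n\ge4k^2-4k+3$. For $n=2k+1$, expansion arguments as in \cite{EFM} give a lower bound of order $\binom nk/k$.

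\begin{theorem}\label{th:tw}
\begin{itemize}
\item[{\rm(i)}] For all $n>2k$ one has $\tw K(n,k)=\Theta(\min\{1,d/\sqrt n\})\binom nk$.
\item[{\rm(ii)}] If $d/\sqrt n\to\infty$ and $d/n\to0$ then $\tw K(n,k)=(\frac14+o(1))\binom nk$.
\end{itemize}
\end{theorem}

\section{Tools}
\label{sec:2}

For $\varphi\colon2^{[n]}\to\mathbb R$ let $\mu_j(\varphi)$ be the average of $\varphi$ over $\binom{[n]}j$, and put
\[
\delta_j(\varphi)=|\mu_{j+1}(\varphi)-\mu_j(\varphi)|.
\]
We use the same notation on other ground sets, and we identify families with their indicator functions. If $\varphi$ is increasing with respect to inclusion then $\mu_j(\varphi)$ is non-decreasing in $j$. For a monotone family, $\delta_j$ is the probability that it contains exactly one set of a random pair $F\subset G$ with $|F|=j$, $|G|=j+1$. In particular $\delta_j(\D\cap\E)\le\delta_j(\D)+\delta_j(\E)$ for decreasing families $\D,\E$.

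Let $\F^\uparrow$ be the family of all sets containing a member of $\F$, and let $\F^\circ=2^{[n]}\setminus\F^\uparrow$. If $\A$ and $\B$ are cross-intersecting then a random pair of disjoint sets shows that
\begin{equation}\label{eq:cross}
\mu_i(\A^\uparrow)+\mu_j(\B^\uparrow)\le1\qquad\text{for }i+j\le n.
\end{equation}

We need five more known results.

\named{Harris--Kleitman Inequality (\cite{Ha,Kl})}{Two decreasing functions of a uniformly random subset of a finite set have non-negative covariance.}

\named{Gladkov Inequality (\cite{G})}{Let $2^{[n]}$ be partitioned into $\C,\mathcal P_1,\dots,\mathcal P_s,\mathcal O$ so that every $\C\cup\mathcal P_i$ is increasing. Then the uniform measure $\mu$ satisfies $\mu(\C)\mu(\mathcal O)\ge\sum_{i<l}\mu(\mathcal P_i)\mu(\mathcal P_l)$.}

\named{Kruskal--Katona Theorem (in the form of Lov\'asz \cite{Lo})}{If a family consists of $\binom xm$ sets of size $m$, where $x\ge m$ is real, then for $l\le m$ at least $\binom xl$ sets of size $l$ are contained in its members.}

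\named{Diversity Theorem (Frankl \cite{F87}, Kupavskii and Zakharov \cite{KZ})}{Let $n>2j$ and $3\le u\le j$. If $\F\subset\binom{[n]}j$ is intersecting and every point is avoided by at least $\binom{n-u-1}{j-u}$ of its members, then
\[
|\F|\le\binom{n-1}{j-1}-\binom{n-u-1}{j-1}+\binom{n-u-1}{j-u}.
\]}

For $\F\subset\binom{[n]}j$ let $I_{il}$ be the probability that exchanging the points $i$ and $l$ in a random $j$-set changes its membership in $\F$. The next result is the version for a layer of the Kahn--Kalai--Linial theorem. It relies on the log-Sobolev inequality of \cite{LY}.

\named{O'Donnell--Wimmer Theorem (\cite{OW1,OW2})}{There is an absolute constant $c>0$ such that if $n/3\le j\le n/2$ and $\F\subset\binom{[n]}j$ has density $a\in(0,1)$, then the average of $I_{il}$ over all pairs is at least $\frac cn\,a(1-a)\log\big(2/\max I_{il}\big)$.}

Now we come to the main tool. It says that two increasing families can be negatively correlated on a layer only if both grow quickly at that layer.

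\begin{theorem}\label{th:H}
Let $0\le j<n$ and let $\varphi,\psi\colon2^{[n]}\to[0,1]$ be both increasing or both decreasing. Then
\begin{equation}\label{eq:H}
\mu_j(\varphi\psi)\ge\mu_j(\varphi)\mu_j(\psi)-\sqrt{(n-j)\,\delta_j(\varphi)\,\delta_j(\psi)}.
\end{equation}
\end{theorem}

The closest earlier result is the isoperimetric inequality of Christofides, Ellis and Keevash \cite{CEK}. Up to constants and for $j$ near $n/2$, it corresponds to the case of two families that partition the layer. The product under the root is in the spirit of Margulis's inequality \cite{Ma}, and the proof follows the usual induction for the Harris--Kleitman inequality.

\begin{proof}
Replacing $\varphi,\psi$ by $1-\varphi,1-\psi$ if necessary, assume that both are increasing. Write $\delta=\delta_j(\varphi)$ and $\delta'=\delta_j(\psi)$, and let $\Cov$ denote covariance on the $j$th layer. Put $c_m=\frac12\sum_{s=1}^ms^{-1/2}\le\sqrt m$. We fix $j$ and prove $\Cov(\varphi,\psi)\ge-c_{n-j}\sqrt{\delta\delta'}$ by induction on $n$.

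Let $\varphi_i,\psi_i$ be the restrictions to the subsets of $[n]\setminus\{i\}$. Put
\[
x_i=\mu_j(\varphi_i)-\mu_j(\varphi),\qquad y_i=\mu_j(\psi_i)-\mu_j(\psi).
\]
Below, $\Ex$ is the average over $i\in[n]$. A random $j$-set can be chosen by picking $i$ and then a $j$-set avoiding $i$. Hence $\Ex x_i=\Ex y_i=0$ and
\begin{equation}\label{eq:total}
\Cov(\varphi,\psi)=\Ex\Cov(\varphi_i,\psi_i)+\Ex x_iy_i.
\end{equation}
We estimate the last term in two ways.

First, take a random $(j+1)$-set. Delete $i$ if it is present, and a random element otherwise. The result is a uniformly random $j$-set avoiding $i$. So $\mu_j(\varphi_i)\le\mu_{j+1}(\varphi)$, that is, $x_i\le\delta$. Similarly $y_i\le\delta'$. Therefore
\[
0\le\Ex(\delta-x_i)(\delta'-y_i)=\delta\delta'+\Ex x_iy_i.
\]

Second, put $\ell(F)=\frac1{n-j}\sum_{i\notin F}x_i$. On the $j$th layer this is the mean of a sample of size $n-j$ drawn without replacement. So $\mu_j(\ell)=0$ and $\mu_j(\ell^2)\le\Ex x_i^2/(n-j)$. Consequently
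\[
\Ex x_i^2=\Ex x_i\mu_j(\varphi_i)=\mu_j(\varphi\ell)=\mu_j\big((\varphi-\tfrac12)\ell\big)\le\frac12\sqrt{\frac{\Ex x_i^2}{n-j}}.
\]
Thus $\Ex x_i^2\le\frac1{4(n-j)}$, and the same holds for $\Ex y_i^2$. Together the two estimates give
\[
-\Ex x_iy_i\le\min\left\{\delta\delta',\frac1{4(n-j)}\right\}\le\frac{\sqrt{\delta\delta'}}{2\sqrt{n-j}}.
\]

If $n=j+1$ then the first term on the right of \eqref{eq:total} vanishes. Otherwise $\Ex\delta_j(\varphi_i)=\delta$ and $\Ex\delta_j(\psi_i)=\delta'$, so by induction and Cauchy--Schwarz this term is at least $-c_{n-j-1}\sqrt{\delta\delta'}$. This completes the induction.
\end{proof}

We shall often use \eqref{eq:H} summed over a range of layers, and for a slightly more general measure. Given $R\subset[n]$, let $\nu_j(\varphi)$ be the average of $\varphi(S\cup Y)$ over all $S\subset R$ and $Y\in\binom{[n]\setminus R}j$. For $R=\emptyset$ this is $\mu_j(\varphi)$.

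\begin{corollary}\label{cor:S}
Let $\varphi,\psi\colon2^{[n]}\to[0,1]$ be decreasing, $0\le j<h\le n-|R|$ and $\nu_h(\varphi)>0$. Then
\begin{equation}\label{eq:S}
\nu_j(\varphi\psi)\ge\nu_h(\varphi)\nu_h(\psi)-\frac n{(h-j)^2}\cdot\frac{\nu_j(\varphi)-\nu_h(\varphi)}{\nu_h(\varphi)}.
\end{equation}
\end{corollary}

\begin{proof}
Put $u_t=\nu_t(\varphi)$, $v_t=\nu_t(\psi)$ and $w_t=u_tv_t-\nu_j(\varphi\psi)$. All three sequences are non-increasing, and we may assume that $w_h>0$.

Let $j\le t<h$. Apply \eqref{eq:H} on $[n]\setminus R$ for each fixed $S\subset R$. Average over $S$, using the Harris--Kleitman inequality for the main term and Cauchy--Schwarz for the error. This gives
\[
w_t\le u_tv_t-\nu_t(\varphi\psi)\le\sqrt{n(u_t-u_{t+1})(v_t-v_{t+1})}.
\]
Now $w_t-w_{t+1}\ge u_h(v_t-v_{t+1})$ and $w_t^2\ge w_tw_{t+1}$. Hence
\[
1\le\frac n{u_h}(u_t-u_{t+1})\left(\frac1{w_{t+1}}-\frac1{w_t}\right).
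\]
Take square roots, sum over $t$ and apply Cauchy--Schwarz again. We obtain $(h-j)^2\le n(u_j-u_h)/(u_hw_h)$, which is \eqref{eq:S}.
\end{proof}

The lower bounds for $f(n,k)$ come from two constructions. The second uses the tribes of Ben-Or and Linial \cite{BL}. From now on put $\theta=d/n$.

\begin{proposition}\label{pr:ex}
\begin{itemize}
\item[{\rm(i)}] If $d\le10\sqrt n$ then there is an integer-valued function $s$ on $\binom{[n]}k$ that takes each value $O(\binom nk/\sqrt n)$ times and satisfies $|s(F)-s(G)|\le d$ whenever $F\cap G=\emptyset$.
\item[{\rm(ii)}] If $d\ge10\sqrt n$ and $0\le\alpha\le\rho$ then there are disjoint, cross-intersecting families in $\binom{[n]}k$ whose densities are within $O(\theta\log\frac2\theta)$ of $\alpha$ and $(1-\alpha)^2$, respectively.
\end{itemize}
\end{proposition}

\section{The proof of Theorem \ref{th:iso} and Proposition \ref{pr:ex}}
\label{sec:3}

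Let $\A,\B,\alpha,\beta$ be as in Theorem~\ref{th:iso}. Since $\A$ and $\B$ are disjoint, the number $z=1-\alpha-\beta$ equals $\mu_k(\A^\circ\cap\B^\circ)$.

By \eqref{eq:cross} we have $\mu_j(\A^\circ)\ge\beta$ and $\mu_j(\B^\circ)\ge\alpha$ for $j\le n-k$. It follows that the sum of $\delta_j(\A^\circ)$ over $k\le j<n-k$ is at most $z$, and likewise for $\B^\circ$. For each of these $d$ values of $j$, Theorem~\ref{th:H} gives
\[
z\ge\mu_j(\A^\circ\cap\B^\circ)\ge\alpha\beta-\sqrt{n-k}\cdot\frac{\delta_j(\A^\circ)+\delta_j(\B^\circ)}2.
\]
Summing, we get $dz\ge d\alpha\beta-z\sqrt{n-k}$. This proves (i).

Now let $d\ge10\sqrt n$ and $h=\lfloor n/2\rfloor$. Then $n>100$, so $h-k\ge4.95\sqrt n$ and $n/(h-k)^2<1/24$. Put
\[
x=\min\{\mu_h(\A^\uparrow),\mu_h(\B^\uparrow)\}.
\]
Then $\alpha\le x\le\frac12$ by \eqref{eq:cross}. Let $\varphi$ be the one of $\A^\circ,\B^\circ$ with $\mu_h(\varphi)=1-x$, and let $\psi$ be the other. We have $\mu_k(\varphi)\le1-\alpha$, and $\mu_h(\psi)\ge x$ by \eqref{eq:cross}. Corollary~\ref{cor:S} with $R=\emptyset$ yields
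\[
1-\alpha-\beta\ge x(1-x)-\frac{x-\alpha}{12}.
\]
Subtracting $\alpha(1-\alpha)$ from both sides,
\[
(1-\alpha)^2-\beta\ge(x-\alpha)\left(1-x-\alpha-\frac1{12}\right).
\]
If $\alpha>2/5$ then the left side is less than $-1/25$ and the right side is at least $-1/120$, a contradiction. So $\alpha\le2/5$, and
\begin{equation}\label{eq:stab}
(1-\alpha)^2-\beta\ge\frac{x-\alpha}{60}\ge0.
\end{equation}
This proves (ii).\hfill$\square$

\medskip
We turn to Proposition~\ref{pr:ex}. For (i), fix $m=\lfloor n/2\rfloor$ disjoint pairs in $[n]$, and let $s(F)$ be the number of pairs having exactly one point in $F$. A set and its complement have the same value of $s$, and deleting a point changes $s$ by at most $1$. If $F,G$ are disjoint $k$-sets then $G$ arises from $[n]\setminus F$ by deleting $d$ points. So $|s(F)-s(G)|\le d$.

Let $X$ be a uniformly random subset of $[n]$. Condition on $s(X)=t$ and on the status of the unpaired point, if there is one. The event $|X|=k$ then prescribes how many of the other $m-t$ pairs lie in $X$. Hence
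\[
\Pr[s(X)=t,\ |X|=k]\le2^{-m}\binom mt(m-t+1)^{-1/2}=O(1/n).
\]
As $\Pr[|X|=k]=\Omega(1/\sqrt n)$ for $d\le10\sqrt n$, part (i) follows.

In (ii) we may assume that $\theta$ is small. Put $w=\lceil\log_2(1/\theta)\rceil$ and $M=\lceil-2^w\ln(1-\alpha)\rceil$. Since $\theta^2n\ge1$, we have $wM/n=O(w\theta)$. So we can fix disjoint $w$-sets $T_1,\dots,T_M\subset[n]$. Let $\A$ consist of the $k$-sets containing some $T_i$. Let $\B$ consist of the $k$-sets that meet every $T_i$ and contain none. These families are disjoint and cross-intersecting.

Put $p=k/n=(1-\theta)/2$ and $q=1-p$. By \cite[Theorem 4]{DiF}, the trace of a random $k$-set on $wM$ given points is within total variation distance $O(wM/n)$ of the set obtained by choosing each of these points independently with probability $p$. So, up to an error $O(w\theta)$, the two densities are
\[
1-(1-p^w)^M\qquad\text{and}\qquad(1-p^w-q^w)^M.
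\]
Both $p^w$ and $q^w$ equal $2^{-w}(1+O(w\theta))$. These expressions are therefore $\alpha+O(w\theta)$ and $(1-\alpha)^2+O(w\theta)$.\hfill$\square$

\medskip
Theorem~\ref{th:f} (i) now follows. Let $\alpha=f(n,k)/\binom nk$. Either $\alpha\le1/4$, or Theorem~\ref{th:iso} (i) gives $1-2\alpha\ge d/(176\sqrt n)$. For the other direction let $t$ be a median of the function $s$. The families $\{F:s(F)<t\}$ and $\{F:s(F)\ge t+d\}$ are disjoint and cross-intersecting, and both have density at least $\frac12-O(d/\sqrt n)$.

\section{Just below the Daykin--Frankl constant}
\label{sec:4}

In this section $d\ge10\sqrt n$. Write $f(n,k)/\binom nk=\alpha=\rho-\varepsilon$. Since $(1-\rho)^2=\rho$, Theorem~\ref{th:iso} (ii) gives $\varepsilon\ge0$, and Proposition~\ref{pr:ex} (ii) gives $\varepsilon=O(\theta\log\frac2\theta)$. To finish the proof of Theorem~\ref{th:f} we must show that
\begin{equation}\label{eq:goal}
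\varepsilon=\Omega\left(\theta\log\frac2\theta\right).
\end{equation}
We may assume that $\alpha\ge1/3$. Then $k\ge n/3$ by the Pyber Theorem.

Take disjoint, cross-intersecting $\A,\B\subset\binom{[n]}k$, both of density $\alpha$. Let $h=\lfloor n/2\rfloor$ and, by symmetry, $x=\mu_h(\A^\uparrow)\le\mu_h(\B^\uparrow)$. From \eqref{eq:stab} we get $x-\alpha=O(\varepsilon)$. So the sum of $\delta_j(\A^\uparrow)$ over $k\le j<h$ is $O(\varepsilon)$, while the sum of $\delta_j(\B^\uparrow)$ is at most $1$. We can therefore fix $j$ in this range with
\begin{equation}\label{eq:level}
\delta:=\delta_j(\A^\uparrow)=O(\varepsilon/d),\qquad\delta_j(\B^\uparrow)=O(1/d).
\end{equation}
Note that $\mu_j(\A^\uparrow)=\rho+O(\varepsilon)$ and $\frac13\le\mu_j(\A^\uparrow)\le\frac12$.

For $i\in[n]$ let $u_i$ be the probability that a random $j$-set $F$ avoiding $i$ satisfies $F\notin\A^\uparrow$ and $F\cup\{i\}\in\A^\uparrow$. The average of the $u_i$ is $\delta$. An influential point would make $\A^\uparrow$ and $\B^\uparrow$ positively correlated, and this leads to the following bound.

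\begin{claim}\label{cl:inf}
For every $i$ one has $u_i=O\big((\theta+\varepsilon)^{1/4}\big)$.
\end{claim}

\begin{proof}
On the ground set $[n]\setminus\{i\}$ define
\[
\A_0=\{X:X\in\A^\uparrow\},\qquad\A_1=\{X:X\cup\{i\}\in\A^\uparrow\},
\]
and put $a_0=\mu_j(\A_0)$, $a_1=\mu_{j-1}(\A_1)$. Define $\B_0,\B_1,b_0,b_1$ in the same way. The pairs $\A_0,\B_1$ and $\A_1,\B_0$ are cross-intersecting, so $1-b_1\ge a_0$ and $1-b_0\ge a_1$.

For a random pair $F\subset G$ of sizes $j$ and $j+1$, each of the events $i\notin G$ and $i\in F$ has probability at least $1/3$. Hence $\delta_j(\A_0)$ and $\delta_{j-1}(\A_1)$ are at most $3\delta$, and the corresponding bounds hold for $\B$.

Apply Theorem~\ref{th:H} to the complements of $\A_0,\B_0$ on layer $j$, and to those of $\A_1,\B_1$ on layer $j-1$. By \eqref{eq:level} the error terms are $O(\sqrt{n\varepsilon}/d)=O(\sqrt\varepsilon)$. Put $p=j/n=\frac12+O(\theta)$ and $a=(a_0+a_1)/2$. Then
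\begin{align*}
1-2\alpha\ge\mu_j(\A^\circ\cap\B^\circ)&\ge(1-p)(1-a_0)a_1+p(1-a_1)a_0-O(\sqrt\varepsilon)\\
&=a(1-a)+\tfrac14(a_1-a_0)^2-O(\theta+\sqrt\varepsilon).
\end{align*}
Here $a=\mu_j(\A^\uparrow)+O(\theta)=\rho+O(\theta+\varepsilon)$ and $1-2\alpha=\rho(1-\rho)+2\varepsilon$. So $(a_1-a_0)^2=O(\theta+\sqrt\varepsilon)$. Finally, $u_i=\mu_j(\A_1)-a_0\le a_1-a_0+3\delta$.
\end{proof}

Consider the numbers $I_{il}$ for the $j$th layer of $\A^\uparrow$. Suppose that exchanging $i$ and $l$ takes a set $F\notin\A^\uparrow$ into $\A^\uparrow$. Then so does adding to $F$ the one of $i,l$ that it lacks. Hence $I_{il}\le2(u_i+u_l)$. Thus the average of the $I_{il}$ is at most $4\delta=O(\varepsilon/d)$, and their maximum $I\le1$ is $O((\theta+\varepsilon)^{1/4})$ by Claim~\ref{cl:inf}. The O'Donnell--Wimmer Theorem gives
\[
\varepsilon=\Omega\big(\theta\log(2/I)\big).
\]
If $\varepsilon\le\sqrt\theta$ then $I=O(\theta^{1/8})$ and \eqref{eq:goal} follows. If $\varepsilon>\sqrt\theta$ then \eqref{eq:goal} is immediate. This completes the proof of Theorem~\ref{th:f}.\hfill$\square$

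\section{Unions of $r$ intersecting families for $n\ge2k+C_r\sqrt k$}
\label{sec:5}

The outline of the proof of Theorem~\ref{th:union} is that of \cite{EL}. We pass to a higher layer where the families grow slowly, show that they are close to stars, and then compare gains and losses. The new step is Claim~\ref{cl:U}, which is used twice.

In this section implied constants may depend on $r$. Put
\[
v=45r^32^r,\qquad u=r+2v,\qquad L=\lfloor d/(8r)\rfloor.
\]
By the Ellis--Lifshitz Theorem we may assume that $d<C'_rk^{2/3}$. Taking $C_r$ large, we may therefore assume that $n$ and $d/\sqrt n$ are as large, and $\theta$ is as small, as we wish in terms of $r$. In particular $L\ge2^r\sqrt{rn}$, $L\ge d/(9r)$ and $k+2rL\le(n-r)/2$.

Let $\D_i=\F_i^\circ$ and $\D=\D_1\cap\dots\cap\D_r$. Suppose that
\begin{equation}\label{eq:ass}
\left|\D\cap\binom{[n]}k\right|\le\binom{n-r}k.
\end{equation}
It suffices to find an $r$-set that meets every member of every $\F_i$.

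Let $R$ be any set of at most $r$ points and let $\nu_t$ be the corresponding measure. For $t\le k+2rL$ there are two disjoint random sets, each distributed according to $\nu_t$. At most one of them lies in $\F_i^\uparrow$. Hence
\begin{equation}\label{eq:half}
\nu_t(\D_i)\ge\tfrac12\qquad\text{for }t\le k+2rL.
\end{equation}

\begin{claim}\label{cl:U}
Let $1\le s\le r$ and $k\le j\le k+2(r-s)L$. Let $\E$ be the intersection of $s$ of the families $\D_i$, and let $g$ be the maximum of $\nu_{j+L}(\D_i)-\frac12$ over these $s$ families. Then $\nu_j(\E)\ge2^{-s}(1+g)$.
\end{claim}

\begin{proof}
We use induction on $s$. By \eqref{eq:half} we have $g\ge0$, and the case $s=1$ is clear. Let $s\ge2$. Say $\E=\D_1\cap\E'$, where $\E'=\D_2\cap\dots\cap\D_s$ and the maximum $g$ is attained by $\D_1$. The induction hypothesis gives $\nu_{j+2L}(\E')\ge2^{1-s}$. By \eqref{eq:half},
\[
\nu_{j+L}(\E')-\nu_{j+2L}(\E')\le\sum_{i=2}^s\big(\nu_{j+L}(\D_i)-\nu_{j+2L}(\D_i)\big)\le(s-1)g.
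\]

Order $[n]$ at random. Enlarge a set $X$ by the first $L$ points outside $R\cup X$, or by all such points if there are fewer. Let $\varphi(X)$ be the probability that the enlarged set lies in $\E'$. For a fixed order the enlarged set increases with $X$, so $\varphi$ is decreasing. Moreover $\varphi$ vanishes outside $\E'$, and $\nu_t(\varphi)=\nu_{t+L}(\E')$ for $t\le j+L$.

Apply Corollary~\ref{cor:S} to $\varphi$ and $\psi=\D_1$, with $h=j+L$. Since $n/L^2\le1/(r4^r)$, we get
\[
\nu_j(\E)\ge\nu_j(\varphi\psi)\ge2^{1-s}\left(\frac12+g\right)-\frac{(s-1)2^{s-1}}{r4^r}\,g\ge2^{-s}(1+g).\qedhere
\]
\end{proof}

The first application finds the centres of the stars.

\begin{claim}\label{cl:centres}
There is an $r$-set $R$ such that each $\F_i^\uparrow$ has density less than $4^{-v}$ in $\binom{[n]\setminus R}{k+L}$.
\end{claim}

\begin{proof}
By \eqref{eq:ass} we have $\mu_k(\D)\le(1-k/n)^r=2^{-r}+O(\theta)$. Claim~\ref{cl:U}, with $R=\emptyset$, $s=r$ and $j=k$, shows that $\mu_{k+L}(\D_i)\le\frac12+O(\theta)$ for all $i$. In view of \eqref{eq:half} there is a $j$ with $k+L\le j<k+2L$ and
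\[
\sum_i\delta_j(\D_i)=O(\theta/L)=O(1/n).
\]
Applying Theorem~\ref{th:H} $r-1$ times, we obtain
\[
\prod_i\mu_j(\D_i)\le\mu_j(\D)+O(n^{-1/2}).
\]
By \eqref{eq:ass} and the Kruskal--Katona Theorem, $\D$ has at most $\binom{n-r}j$ members of size $j$. So $\mu_j(\D)\le(1-j/n)^r$. By the Erd\H os--Ko--Rado Theorem every factor on the left is at least $1-j/n\ge\frac12$. Hence
\begin{equation}\label{eq:near}
\mu_j(\F_i^\uparrow)\ge j/n-O(n^{-1/2})\qquad\text{for all }i.
\end{equation}

Put $B=\binom{n-u-1}{j-u}$. As $j/n$ is close to $\frac12$, we have $2^{-u-2}\le B/\binom nj\le2^{-u}$. Since $n-2j\ge d/2$, we also have
\[
\binom{n-u-1}{j-1}=B\prod_{t=1}^{u-1}\frac{n-j-t}{j-t}\ge(1+\theta)B.
\]
Suppose that every point is avoided by at least $B$ of the $j$-sets in $\F_i^\uparrow$. Then the Diversity Theorem gives $\mu_j(\F_i^\uparrow)\le j/n-2^{-u-2}\theta$. This contradicts \eqref{eq:near}, because $\theta\sqrt n=d/\sqrt n$ is large. So some point $c_i$ is avoided by fewer than $B$ of these sets.

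Let $R$ be an $r$-set containing $c_1,\dots,c_r$. Since $\binom{n-r}j\ge2^{-r}\binom nj$, the density of $\F_i^\uparrow$ in $\binom{[n]\setminus R}j$ is less than $2^{r-u}=4^{-v}$. On the layer $k+L\le j$ it is no larger.
\end{proof}

Fix this set $R$, and let $a_i(t)$ be the density of $\F_i^\uparrow$ in $\binom{[n]\setminus R}t$.

\begin{claim}\label{cl:grow}
$a_i(k+2L)\ge(1+vL/n)\,a_i(k+L)$.
\end{claim}

\begin{proof}
We may assume that $a_i(k+L)>0$. Put $n'=n-r$ and $m=n'-k-L$, and write $a_i(k+L)=\binom xm/\binom{n'}m$ with $x\ge m$. As $m/n'$ is close to $\frac12$, we have $\binom{n'-v}m/\binom{n'}m\ge3^{-v}$. So $x<n'-v$ by Claim~\ref{cl:centres}. The Kruskal--Katona Theorem, applied to the complements in $[n]\setminus R$, gives
\[
\frac{a_i(k+2L)}{a_i(k+L)}\ge\prod_{t=1}^L\frac{n'-m+t}{x-m+t}\ge\left(1+\frac vn\right)^L.\qedhere
\]
\end{proof}

For $S\subset R$ and $t\le n-r$, let $e_S(t)$ be the proportion of $Y\in\binom{[n]\setminus R}t$ with $S\cup Y\in\D$. It is non-increasing in $t$. Put
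\[
\xi=1-e_\emptyset(k),\qquad\eta=\sum_{S\ne\emptyset}e_S(k).
\]
We have to show that $\xi=0$.

Since $\xi\le\sum_ia_i(k)$, some $i$ has $a_i(k+L)\ge\xi/r$. Consider the measure $\nu_t$ for our set $R$. Using \eqref{eq:half}, keeping only the term $S=\emptyset$, and applying Claim~\ref{cl:grow}, we get
\begin{align*}
\nu_{k+L}(\D_i)-\tfrac12&\ge\nu_{k+L}(\D_i)-\nu_{k+2L}(\D_i)\\
&\ge2^{-r}\big(a_i(k+2L)-a_i(k+L)\big)\ge2^{-r}\,\frac{vL}n\cdot\frac\xi r\ge5r\theta\xi.
\end{align*}
On the other hand $\nu_k(\D)=2^{-r}(1-\xi+\eta)$. So Claim~\ref{cl:U}, with $s=r$ and $j=k$, yields
\[
\eta\ge(1+5r\theta)\xi.
\]
For every $S\subset R$ we have
\[
\binom{n-r}{k-|S|}\ge\binom{n-r}{k-r}=\binom{n-r}k\prod_{t=0}^{r-1}\frac{k-t}{n-k-t}\ge(1-2r\theta)\binom{n-r}k.
\]
Therefore
\begin{align*}
\left|\D\cap\binom{[n]}k\right|&=\sum_{S\subset R}\binom{n-r}{k-|S|}e_S(k-|S|)\\
&\ge\binom{n-r}k\big(1-\xi+(1-2r\theta)(1+5r\theta)\xi\big).
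\end{align*}
As $\theta$ is small, $(1-2r\theta)(1+5r\theta)>1$. Thus \eqref{eq:ass} forces $\xi=0$, and Theorem~\ref{th:union} is proved.\hfill$\square$

\section{Determining the treewidth of $K(n,k)$}
\label{sec:6}

A {\em tree decomposition} of a graph assigns a set of vertices, called a bag, to each node of a tree. Every edge must lie in some bag, and the bags containing a given vertex must form a non-empty subtree. The {\em treewidth} is the least possible size of a largest bag, minus one. Put $N=\binom nk$.

We first prove Theorem~\ref{th:tw} (i). Every graph has a set $Z$ of at most $\tw+1$ vertices such that the remaining vertices split into two parts with no edge between them, each part containing at least a third of them (\cite{RS}, see \cite[Section 2]{HW}). If $|Z|\le N/2$ then in $K(n,k)$ these parts have density at least $1/6$. Theorem~\ref{th:iso} (i) then gives
\[
\frac{|Z|}N\ge\frac d{36(d+\sqrt n)}.
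\]
This proves the lower bound. The upper bound is trivial for $d>10\sqrt n$. For $d\le10\sqrt n$ take the function $s$ from Proposition~\ref{pr:ex} (i), and arrange the bags $\{F:t\le s(F)\le t+d\}$ along a path.

\medskip
Now assume that $d/\sqrt n\to\infty$ and $d/n\to0$. For the upper bound in (ii), fix $w\ge2$ and disjoint $w$-sets $T_1,\dots,T_M$, where $M=w2^w$. Let $\tau(F)$ be the least $i$ with $T_i\subset F$, and let $\sigma(F)$ be the least $i$ with $T_i\cap F=\emptyset$. In either case the value is $M+1$ if there is no such $i$. Put $F$ in the bags with indices from $\min\{\sigma(F),\tau(F)\}$ to $\tau(F)$. If $F\cap G=\emptyset$ then $\sigma(G)\le\tau(F)$ and $\sigma(F)\le\tau(G)$, so $F$ and $G$ share a bag.

For $t\le M$ the $t$th bag consists of the sets with $\tau=t$ or $\sigma\le t<\tau$. Up to $o(1)$ its density is at most
\[
2^{-w}+(1-2^{-w})^t-(1-2^{1-w})^t\le2^{-w}+\frac14+t4^{-w}\le\frac14+(w+1)2^{-w}.
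\]
Here we used $(1-2^{1-w})^t\ge(1-2^{-w})^{2t}-t4^{-w}$. The last bag has density at most $e^{-w}+o(1)$. Since $w$ is arbitrary, the upper bound follows.

For the lower bound we construct a haven in the sense of Seymour and Thomas \cite{ST}. Fix $0<\varepsilon<1/8$ and call $Z\subset\binom{[n]}k$ {\em small} if $|Z|\le(\frac14-2\varepsilon)N$. Let $\mu$ be the uniform measure on $2^{[n]}$. For a component $K$ of $K(n,k)-Z$, let $\mathcal P(K)$ consist of the sets that contain a member of $K$ and no member of any other component. Call $\mu(\mathcal P(K))$ the {\em weight} of $K$.

\begin{claim}\label{cl:big}
If $n$ is large and $Z$ is small then one component has weight at least $\frac14+3\varepsilon$, and all the others have weight less than $\frac14$.
\end{claim}

\begin{proof}
Let $\mathcal O$ consist of the sets containing no member of any component. Let $\C$ consist of the sets containing members of at least two components. The family $\mathcal O$ is decreasing and $\mu_k(\mathcal O)=|Z|/N$. The sets of size less than $k$ have measure $o(1)$, so $\mu(\mathcal O)\le\frac14-\varepsilon$. No vertex outside $Z$ is adjacent to two components. Hence the complement of a member of $\C$ lies in $\mathcal O$, and $\mu(\C)\le\mu(\mathcal O)$.

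Let $p_1\ge p_2\ge\dots$ be the weights. Their sum $P$ is at least $\frac12+2\varepsilon$. Every $\C\cup\mathcal P(K)$ is increasing, so the Gladkov Inequality gives
\[
P(P-p_1)\le2\sum_{i<l}p_ip_l\le2\left(\tfrac14-\varepsilon\right)^2.
\]
Thus $P-p_1\le\frac14-\varepsilon$, and the claim follows.
\end{proof}

Denote the heavy component by $K_Z$. Suppose that $Z'=Z\cup\{F\}$ is small, and let $K$ be the component of $K(n,k)-Z$ containing $K_{Z'}$. Every member of $\mathcal P(K_{Z'})$ that does not contain $F$ lies in $\mathcal P(K)$. So $K$ has weight at least $\frac14+3\varepsilon-2^{-k}>\frac14$, that is, $K=K_Z$. Adding vertices one at a time, we conclude that $K_{Z'}\subset K_Z$ whenever $Z\subset Z'$ are small.

Suppose that some tree decomposition has only small bags $Z_t$. For a node $t$, the bags meeting $K_{Z_t}$ all lie in one branch of the tree at $t$. Draw an arrow from $t$ to its neighbour in that branch. There are more arrows than edges, so some edge $tt'$ carries two of them. Then $Z_t\cap Z_{t'}$ separates $K_{Z_t}$ from $K_{Z_{t'}}$. But both lie in the component $K_{Z_t\cap Z_{t'}}$, a contradiction. Hence some bag has more than $(\frac14-2\varepsilon)N$ members, and Theorem~\ref{th:tw} is proved.\hfill$\square$

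\end{document}
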